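# STOCHASTIC BOUNDS FOR LÉVY PROCESSES BY A FIRST PASSAGE ARGUMENT

Claude

*Autonomous unpublished manuscript*

Doney showed that the suprema of a Lévy process over the intervals between its large jumps form a random walk with an independent starting point, and likewise the infima. His proof rests on the Wiener–Hopf factorization. We prove the theorem in a few lines from the strong Markov property alone. We also give a short proof of his main application, the characterization of Lévy processes which tend to $\infty$ in probability, that needs no results about random walks.

**1. Introduction.** Let $X=(X_t,t\ge 0)$ be a real Lévy process with Lévy measure $\Pi$. Fix $\eta_1,\eta_2>0$ such that $I=[-\eta_1,\eta_2]$ has $\Pi(I^c)>0$, and call a jump *large* if its value is not in $I$. The large jumps occur at the points $\tau_1<\tau_2<\cdots$ of a Poisson process. With $\tau_0=0$, put

$$\hat S_n=X_{\tau_n},\qquad M_n=\sup_{\tau_n\le t<\tau_{n+1}}X_t,\qquad I_n=\inf_{\tau_n\le t<\tau_{n+1}}X_t,\qquad n\ge0. \tag{1.1}$$

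Then $\hat S$ is a random walk, and $I_n\le X_t\le M_n$ on $[\tau_n,\tau_{n+1})$. The main theorem of Doney [2] identifies the laws of the two bounding sequences, and so allows limit theorems to be transferred from random walks to Lévy processes.

THEOREM 1.1 ([2], Theorem 1.1). *We have*

$$M_n=S_n^{(+)}+M_0,\qquad I_n=S_n^{(-)}+I_0,\qquad n\ge0, \tag{1.2}$$

*where $S^{(+)}$ and $S^{(-)}$ are random walks, each with the law of $\hat S$. The walk $S^{(+)}$ is independent of $M_0$, and the walk $S^{(-)}$ is independent of $I_0$.*

(In [2], $M_0$ and $I_0$ are written $\tilde m_0$ and $\tilde i_0$.)

Doney removes the large jumps, applies the Wiener–Hopf factorization to the remaining process at an independent exponential time, and regroups the resulting terms. All the depth of that argument lies in the factorization. Its standard proof uses local time and the excursions of the reflected process; see Greenwood and Pitman [7] and Chapter VI of [1]. Other proofs use approximation by simpler processes [5, 12], Basu's theorem [4], a representation of the convex minorant [6], or general criteria for independence at a random time [14].

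We keep Doney's regrouping, but work with $X$ itself and prove the independence that it needs from the following observation. The event $\{M_0>x\}$ is decided at the first passage time above $x$. On that event, discarding the path before the passage time does not change $X_{\tau_1}-M_0$. Since what remains is a fresh copy of $X$, the variables $M_0$ and $X_{\tau_1}-M_0$ are independent. We never have to split the path at the time of its supremum, which is not a stopping time. Consequently there is no local time, no passage to a limit, and no distinction between regular and irregular cases.

The application worked out in [2] concerns divergence in probability. Let $\sigma^2$ be the Brownian coefficient of $X$, and let $\gamma$ be its linear coefficient when the jumps of modulus at most 1 are compensated. For $x>0$ write

$$\Pi^+(x)=\Pi\{(x,\infty)\},\qquad \Pi^-(x)=\Pi\{(-\infty,-x)\}$$

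for the tails, which are $N(x)$ and $M(x)$ in [2], and put

$$\begin{aligned}A(x)&=\gamma+\Pi^+(1)-\Pi^-(1)+\int_1^x\{\Pi^+(y)-\Pi^-(y)\}\,dy,\\ U(x)&=\sigma^2+2\int_0^x y\{\Pi^+(y)+\Pi^-(y)\}\,dy.\end{aligned} \tag{1.3}$$

Let $T_r=\inf\{t:|X_t|>r\}$, and let $RV(1)$ be the class of positive functions regularly varying at $\infty$ with index 1.

THEOREM 1.2 ([2], Theorem 1.3). *If $\Pi^-(x)>0$ for all $x>0$, the following five statements are equivalent:*

$$P(X_{T_r}>0)\to1\qquad\text{as } r\to\infty; \tag{1.4}$$

$$P(X_t>0)\to1\qquad\text{as } t\to\infty; \tag{1.5}$$

$$X_t\xrightarrow{P}+\infty\qquad\text{as } t\to\infty; \tag{1.6}$$

$$X_t/b(t)\xrightarrow{P}+\infty\qquad\text{as } t\to\infty,\text{ for some } b\in RV(1); \tag{1.7}$$

$$\frac{A(x)}{\sqrt{U(x)\Pi^-(x)}}\to+\infty\qquad\text{as } x\to\infty. \tag{1.8}$$

In [2] this is reduced, by means of Theorem 1.1, to the corresponding random walk theorems of Kesten and Maller [9–11]. We prove it directly, as a single cycle of implications. Three of these require an argument. The first uses Chebyshev's inequality, the second the strong Markov property, and the third optional stopping.

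REMARK 1.1. The independence described above is essentially the spatial part of the Wiener–Hopf factorization, so only its proof is at issue here. Restarting at a first passage time is the classical way to show that the supremum at an exponential time is exponentially distributed when there are no positive jumps. We have not seen it used to obtain the independence for a general Lévy process, although an argument this short may well have been noticed before. Of the papers cited above, [4] is the closest in aim, as it too seeks only the spatial statement.

REMARK 1.2. Truncation followed by Chebyshev's inequality is the usual route to sufficiency in results like Theorem 1.2; see [9], and [3] for the analogue at small times. The study of $T_r$ through truncated moments goes back to Pruitt [13], and the side on which a random walk leaves a large interval was studied by Griffin and McConnell [8]. No result from these papers is used below.

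**2. Proofs.** We take $X$ to have càdlàg paths, and let $(\mathcal F_t)$ be its usual augmented filtration. The strong Markov property ([1], Chapter I) is used in this form: if $T$ is a stopping time, then, given $T<\infty$, the process $(X_{T+t}-X_T,\,t\ge0)$ is independent of $\mathcal F_T$ and has the law of $X$.

PROOF OF THEOREM 1.1. For $n\ge0$ put

$$m_n=M_n-\hat S_n,\qquad d_n=\hat S_{n+1}-M_n.$$

We first show that $m_0=M_0$ and $d_0=X_{\tau_1}-M_0$ are independent. Fix $x\ge0$ and let $T=\inf\{t:X_t>x\}$, so that

$$\{m_0>x\}=\{T<\tau_1\}\in\mathcal F_T.$$

On this event let $X'_t=X_{T+t}-X_T$, and use primes for quantities computed from $X'$. Then $\tau_1=T+\tau_1'$. Also $X_t\le x\le X_T$ for $t<T$, so $M_0=X_T+M_0'$. Subtracting this from $X_{\tau_1}=X_T+X'_{\tau_1'}$ gives $d_0=d_0'$. By the strong Markov property, for every Borel set $B$,

$$P(m_0>x,\ d_0\in B)=P(T<\tau_1,\ d_0'\in B)=P(m_0>x)\,P(d_0\in B). \tag{2.1}$$

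The outer terms also agree for $x<0$, since $m_0\ge0$. This proves the independence.

By the strong Markov property at the times $\tau_n$, the pairs $(m_n,d_n)$ are i.i.d. Hence $m_0,d_0,m_1,d_1,\dots$ are all independent, the $m_n$ have a common law, and so do the $d_n$. Now

$$\begin{aligned}\hat S_n&=(m_0+d_0)+(m_1+d_1)+\cdots+(m_{n-1}+d_{n-1}),\\ M_n&=m_0+(d_0+m_1)+(d_1+m_2)+\cdots+(d_{n-1}+m_n).\end{aligned} \tag{2.2}$$

The bracketed terms in the second line are i.i.d., have the law of those in the first line, and are jointly independent of $m_0$. This is the assertion for $S_n^{(+)}=M_n-M_0$. The assertion for $S_n^{(-)}=I_n-I_0$ follows on replacing $X$ by $-X$ and $I$ by $-I$. $\square$

PROOF OF THEOREM 1.2. For $x\ge1$, let $Z=Z^{(x)}$ be the Lévy process obtained from $X$ by replacing each jump greater than $x$ by $x$, and each jump less than $-x$ by $-x$. By the Lévy–Itô decomposition and Fubini's theorem,

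$$\begin{aligned}EZ_t&=t\Big(\gamma+\int_{|y|>1}\operatorname{sgn}(y)\,(|y|\wedge x)\,\Pi(dy)\Big)=tA(x),\\ \operatorname{Var}Z_t&=t\Big(\sigma^2+\int (y^2\wedge x^2)\,\Pi(dy)\Big)=tU(x).\end{aligned} \tag{2.3}$$

The implications (1.7) $\Rightarrow$ (1.6) $\Rightarrow$ (1.5) are immediate, since every $b\in RV(1)$ tends to $\infty$. We close the cycle in three steps.

*Step 1: (1.8) implies (1.7).* Choose $x_0\ge1$ with $A>0$ on $[x_0,\infty)$, and for $x\ge x_0$ put

$$\rho(x)=\frac{\sqrt{U(x)\Pi^-(x-)}}{A(x)}.$$

As $A$ and $U$ are continuous, taking left limits in (1.8) shows that $\rho(x)\to0$. From (1.3) we have $U(x)\ge x^2\Pi^-(x-)$, and so

$$x\,\Pi^-(x-)\le\rho(x)A(x). \tag{2.4}$$

Define

$$\ell(x)=(1\wedge A(x_0))\exp\Big(-\int_{x_0}^x\frac{\Pi^-(y)}{A(y)}\,dy\Big),\qquad x\ge x_0.$$

This function is nonincreasing and at most 1. It is slowly varying, because the integrand is $o(1/y)$ by (2.4). Moreover $\ell\le A$, because $\log A$ is locally absolutely continuous with derivative at least $-\Pi^-/A$ almost everywhere.

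Fix $\varepsilon>0$ and take $x=x(t)=\inf\{y>0:t\Pi^-(y)\le\varepsilon\}$. Since $\Pi^-$ never vanishes, $x(t)\to\infty$. Thus for all large $t$ we have $t\ge x_0$, $x\ge x_0$, $\rho(x)\le\varepsilon$ and

$$t\Pi^-(x)\le\varepsilon\le t\Pi^-(x-).$$

By (2.4), these give $tA(x)\ge x$. It follows that $A(x)\ge\ell(t)$: if $x\ge t$ then $A(x)\ge1$, and if $x<t$ then $A(x)\ge\ell(x)\ge\ell(t)$.

Now $X_t\ge Z_t$ unless $X$ has a jump less than $-x$ by time $t$. So, by (2.3) and Chebyshev's inequality,

$$P\big(X_t\le\tfrac12t\ell(t)\big)\le t\Pi^-(x)+\frac{4U(x)}{tA(x)^2}=t\Pi^-(x)+\frac{4\rho(x)^2}{t\Pi^-(x-)}\le5\varepsilon .$$

As $\ell$ does not depend on $\varepsilon$, (1.7) holds with $b(t)=t\ell(t)/\log t$ for large $t$.

For the other two steps write $T=T_r$ and $p=p(r)=P(X_T<0)$. If $X$ is still in $[-r,r]$ when its first jump less than $-2r$ occurs, that jump takes it below $-r$. Since $\Pi^-(2r)>0$, it follows that $ET<\infty$ and $p>0$. Also $|X_T|\ge r$, so (1.4) says that $p(r)\to0$.

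*Step 2: (1.5) implies (1.4).* Suppose that $T\le t$, that $X_T<0$, and that $X_{T+s}-X_T\le r$ for all $s\le t$. Then $X_t\le0$. The strong Markov property therefore gives

$$\begin{aligned}P(X_t\le0)&\ge P(T\le t,\ X_T<0)\;P\Big(\sup_{s\le t}X_s\le r\Big)\\&\ge P(T\le t,\ X_T<0)\;P(T\ge t,\ X_T<0).\end{aligned} \tag{2.5}$$

Take $t$ to be a median of the conditional law of $T$ given $X_T<0$. Both factors in the last line are then at least $p/2$. For any $u>0$, considering the cases $t\le u$ and $t>u$ yields

$$\frac{p(r)}2\le\max\Big\{P(T_r\le u),\ \sup_{s>u}\sqrt{P(X_s\le0)}\Big\}.$$

The first term tends to 0 as $r\to\infty$, since the paths of $X$ are bounded on $[0,u]$. By (1.5), the second tends to 0 as $u\to\infty$. Hence $p(r)\to0$.

*Step 3: (1.4) implies (1.8).* Take $x=2r\ge1$, and abbreviate $A(x)$ and $U(x)$ to $A$ and $U$. No jump before $T$ exceeds $2r$ in modulus, so $Z=X$ on $[0,T)$. Hence $|Z|\le r$ on $[0,T)$ and $|Z_T|\le3r$. If $X_T>0$, then $X_T\ge r\ge X_{T-}$, and therefore

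$$Z_T=X_T\wedge(X_{T-}+2r)\ge r.$$

Let $K_t$ count the jumps of $X$ less than $-x$ up to time $t$. Then $K_T\le\mathbf 1_{\{X_T<0\}}$.

By (2.3) and the independence of increments, the processes

$$Z_t-At,\qquad Z_t^2-\int_0^t(2AZ_s+U)\,ds,\qquad K_t-\Pi^-(x)\,t$$

are martingales. Stop them at $T\wedge n$ and let $n\to\infty$. Dominated convergence applies, because $Z$ and $K$ are bounded on $[0,T]$ and $ET<\infty$. The first martingale gives $A\,ET=EZ_T$, so that $|A|\,ET\le3r$, and altogether we obtain

$$\begin{aligned}A\,ET&=EZ_T\ge r(1-p)-3rp=r(1-4p),\\ U\,ET&=EZ_T^2-2A\,E\int_0^TZ_s\,ds\le9r^2+2r|A|\,ET\le15r^2,\\ \Pi^-(x)\,ET&=EK_T\le p.\end{aligned}$$

On forming the ratio in (1.8), both $ET$ and $r$ cancel. Thus, whenever $p(r)<1/4$,

$$\frac{A(2r)}{\sqrt{U(2r)\Pi^-(2r)}}\ge\frac{1-4p(r)}{\sqrt{15\,p(r)}}. \tag{2.6}$$

Under (1.4) the right-hand side tends to $+\infty$, which proves (1.8). $\square$
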